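\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\widetilde{\mathcal{F}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Sharp Fuk--Nagaev inequalities for $\alpha$-dependent sequences,\\[2pt] with applications to intermittent maps}
\end{center}
\begin{center}
Claude\\
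Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Rio's Fuk--Nagaev inequality for strongly mixing sequences holds, up to numerical constants, for $\alpha$-dependent sequences. This improves the deviation bound of Dedecker and Merlev\`ede. We then replace its first term by the Gaussian bound $2\exp(-(1-\varepsilon)^2x^2/(2\Var S_n))$, with no logarithmic loss in the remainder. The variables may be unbounded, the mixing rate is arbitrary, and only two-point coefficients are used; one-point coefficients do not suffice. We also obtain a Rosenthal inequality with the exact leading constant, and Gaussian asymptotics for moderate deviations up to the optimal level $\sqrt{(p-2)\log n}$. The results apply to unbounded observables of intermittent maps.
\end{abstract}

\section{Introduction}

For independent centered variables, the inequality of Fuk and Nagaev \cite{FN} bounds the tail of $S_n^*=\max_{k\le n}|S_k|$ by a Gaussian term plus a remainder due to the large summands. Rio \cite[Theorem 6.2]{Ri} found a version for strongly mixing sequences, with first term $4(1+x^2/(rs_n^2))^{-r/2}$. This term becomes Gaussian only if the free parameter $r$ grows with $x$, and the remainder then deteriorates.

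Rio's coupling argument is not available for $\alpha$-dependent sequences, a larger class which contains the Markov chains associated with intermittent maps. For this class, Dedecker, Gou\"ezel and Merlev\`ede \cite[Proposition 1.11]{DGM} proved an inequality of Rio's shape, but with the remainder multiplied by $1+x^2/(rs_n^2)$. Dedecker and Merlev\`ede \cite[Proposition 5.1]{DM} avoided this factor, at the price of a polynomial first term and two additional remainders. They deduced a Rosenthal inequality and large deviation bounds.

Gaussian first terms have since been obtained for bounded variables. For polynomially mixing Markov chains, \cite{DGM2} gives bounds of the form $C\exp(-x^2/(Cn))+Cnx^{-p}$, with examples showing that $nx^{-p}$ is sharp. The result closest to ours is due to Dedecker, Merlev\`ede and Rio \cite[Theorem 2.1]{DMR}. It involves the asymptotic variance $\sigma^2$, through the factor $\exp(-x^2/(16n\sigma^2))$. It requires four-point coefficients, and its remainder is never smaller than order $nx^{-4}$. For functions of independent variables, related results hold under physical dependence conditions, which are of a different nature; see \cite{LXW} and the recent work of Jirak \cite{Ji}.

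We first show that Rio's inequality holds for $\alpha$-dependent sequences (Theorem \ref{thRio}). Our main result, Theorem \ref{thFN}, is that for all $p>2$, $\varepsilon\in(0,1)$, $n\ge1$ and $x>0$,
\[
\p(S_n^*\ge x)\le 2\exp\Big(-\frac{(1-\varepsilon)^2x^2}{2\Var S_n}\Big)+C_{p,\varepsilon}\,\frac nx\int_0^1Q(u)\Big(1\wedge\frac{R_n(u)}x\Big)^{p-1}du ,
\]
where $Q$ and $R_n$ are the functions used in \cite{DM}. The constant does not depend on the sequence. To our knowledge the inequality is new even under strong mixing.

The truncation and the blocks that we use come from \cite{Ri,DGM,DM}. For Theorem \ref{thRio}, the added idea is to separate, in a predictable way, the blocks whose conditional variance is too large. Theorem \ref{thFN} follows from a coupling with a Brownian motion, built from a finite-range version of Gordin's martingale decomposition \cite{Go} and the Skorokhod embedding. We control the conditional variances by decomposing them a second time, a device used for geometrically ergodic chains in \cite{DMNSS}.

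Section \ref{secdef} contains the definitions and Section \ref{secmain} the main results. Intermittent maps are treated in Section \ref{secmaps}. The coupling is stated and proved in Section \ref{seckey}, and the results of Section \ref{secmain} are proved in Section \ref{secproofs}.

\section{Definitions and notations}\label{secdef}

We write $a\ll b$ if $a\le Cb$; what $C$ may depend on is specified in each proof. We set $Z^{(0)}=Z-\E Z$. Throughout, $W$ is a standard Brownian motion on $[0,1]$, $\|\cdot\|_\infty$ is the uniform norm on $[0,1]$, and $\bar\Phi(z)=\p(W_1>z)$.

\subsection{Stationary sequences and dependency coefficients}

Let $T$ be an invertible, bimeasurable, measure preserving map of $(\Omega,\mathcal A,\p)$, and let $\F_k=T^{-k}\F_0$ be a nondecreasing filtration. Write $\E_k=\E(\cdot\,|\F_k)$. Let $Y_0$ be an $\F_0$-measurable real variable with law $\mu$, and $Y_k=Y_0\circ T^k$.

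\begin{definition}[\cite{DGM,DM}]
Set $\alpha_1(0)=\alpha_2(0)=1/2$ and, for $k\ge1$,
\begin{align*}
\alpha_1(k)&=\sup_{i\ge k}\ \sup_{z}\big\|\E_0\big(\I_{Y_i\le z}^{(0)}\big)\big\|_1,\\
\alpha_2(k)&=\alpha_1(k)\vee\sup_{j\ge i\ge k}\ \sup_{z,z'}\Big\|\E_0\Big(\big(\I_{Y_i\le z}^{(0)}\I_{Y_j\le z'}^{(0)}\big)^{(0)}\Big)\Big\|_1 .
\end{align*}
For $u\in[0,1]$ and $i=1,2$, let $\alpha_i^{-1}(u)=\sum_{k\ge0}\I_{u<\alpha_i(k)}$.
\end{definition}

Both sequences are nonincreasing. For $k\ge1$ they are bounded by a numerical multiple of Rosenblatt's coefficient.

\subsection{Quantile functions and observables}

Let $H:[0,\infty)\to[0,1]$ be nonincreasing, right-continuous and null at infinity, and let $Q(u)=\inf\{z\ge0:H(z)\le u\}$. Thus $Q(u)>z$ if and only if $u<H(z)$. We assume that $Q$ is integrable.

\begin{definition}[\cite{DGM,DM}]
A function $g$ is \emph{$Q$-elementary} if it is monotonic on an open interval, vanishes outside it, and satisfies $\mu(|g|>z)\le H(z)$ for all $z\ge0$. The class $\cC(Q)$ is the closed convex hull in $\mathbb L^1(\mu)$ of the $Q$-elementary functions.
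\end{definition}

We fix $f\in\cC(Q)$ and set
\[
X_k=f(Y_k)^{(0)},\qquad S_k=X_1+\dots+X_k,\qquad S_n^*=\max_{k\le n}|S_k|,\qquad V_n=\E S_n^2\in[0,\infty].
\]
Let $Z_n$ be the polygonal line on $[0,1]$ with vertices $(k/n,S_k)$, $0\le k\le n$. Define
\[
R=\alpha_2^{-1}Q,\qquad R_n=(\alpha_2^{-1}\wedge n)\,Q,\qquad L_n(x)=\inf\{u\in[0,1]:R_n(u)\le x\}.
\]
The function $R_n$ is nonincreasing, right-continuous and null on $[1/2,1]$. Hence $u<L_n(x)$ if and only if $R_n(u)>x$. Our remainders are
\[
\rho_{n,p}(x)=\frac nx\int_0^1Q\Big(1\wedge\frac{R_n}x\Big)^{p-1}du,\qquad
\tilde\rho_{n,p}(x)=\frac n{x^2}\int_0^1QR_n\Big(1\wedge\frac{R_n}x\Big)^{p-2}du .
\]
For $p\ge2$ and $\lambda\in(0,1]$, one has
\begin{equation}\label{scal}
\frac nx\int_0^{L_n(x)}Q\,du\le\rho_{n,p}(x)\le\tilde\rho_{n,p}(x),\qquad \rho_{n,p}(\lambda x)\le\lambda^{-p}\rho_{n,p}(x),
\end{equation}
and the last inequality also holds for $\tilde\rho_{n,p}$.

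\section{Main results for $\alpha$-dependent sequences}\label{secmain}

\subsection{Fuk--Nagaev inequalities}

In the inequalities below, the first term is read as $0$ when the variance in it vanishes. Let
\[
s_n^2(x)=n\int_{L_n(x)}^1(\alpha_1^{-1}\wedge n)Q^2du,\qquad \Sigma_n(x)=s_n^2(x)\wedge\sum_{i,j=1}^n|\Cov(X_i,X_j)| ,
\]
the double sum being infinite if $X_0\notin\mathbb L^2$.

\begin{theorem}\label{thRio}
There is a numerical constant $c$ such that, for all $n\ge1$, $x>0$ and $r\ge1$,
\[
\p(S_n^*\ge cx)\le4\Big(1+\frac{x^2}{r\,\Sigma_n(x/r)}\Big)^{-r/2}+\frac{cn}x\int_0^{L_n(x/r)}Q(u)\,du .
\]
\end{theorem}

\begin{remark}
In our notation, Proposition 5.1 of \cite{DM} states that, for $r>2$ and $r-2<\beta<r$,
\[
\p(S_n^*\ge x)\ll\frac{s_n^r(x)}{x^r}+\rho_{n,1+r/2}(x)+\frac n{x^{1+\beta/2}}\int_0^{L_n(x)}R_n^{\beta/2}Q\,du .
\]
Since $s_n$ is nondecreasing, Theorem \ref{thRio} and \eqref{scal} imply this bound without its last term.
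\end{remark}

\begin{theorem}\label{thFN}
For every $p>2$ there is a constant $C_p$, depending only on $p$, such that for all $n\ge1$, $x>0$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{FN}
\p(S_n^*\ge x)\le2\exp\Big(-\frac{(1-\varepsilon)^2x^2}{2V_n}\Big)+C_p\,\varepsilon^{-3p-2}\rho_{n,p}(x).
\end{equation}
\end{theorem}

For large deviations, \cite{DM} uses the weak moment condition
\begin{equation}\label{WM}
\sup_{x>0}x^{p-1}\int_0^1Q(u)\I_{R(u)>x}\,du<\infty .
\end{equation}

\begin{corollary}\label{corWM}
Assume \eqref{WM} for some $p>2$. Then $\sigma^2=\sum_{k\in\mathbb Z}\Cov(X_0,X_k)$ converges absolutely. For each $\varepsilon\in(0,1)$ there is $C$ such that, for all $n\ge1$ and $x>0$,
\[
\p(S_n^*\ge x)\le2\exp\Big(-\frac{(1-\varepsilon)^2x^2}{2n\sigma^2}\Big)+C\frac n{x^p}.
\]
\end{corollary}

Under the same condition, Theorem 3.2 of \cite{DM} has $C(n/x^2)^a$, $a\in(p-1,p)$, in place of the exponential.

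\begin{remark}[Sharpness]\label{remsharp}
The central limit theorem shows that the factor $1/2$ in the exponent cannot be increased. For independent symmetric variables with $\p(X_0>x)\asymp x^{-p}$, condition \eqref{WM} holds and, for $x\ge\sqrt n$,
\[
\p(S_n>x)\ge\tfrac n2\,\p(X_0>x)\,\p(|X_0|\le x)^{n-1}\gg nx^{-p}.
\]
So the remainder in Corollary \ref{corWM} has the right order.

Next, $\alpha_2$ cannot be replaced by $\alpha_1$ in Theorem \ref{thRio} or Theorem \ref{thFN}. Fix $p>2$ and let $\p(N=m)$ be proportional to $m^{-p}$, $m\ge1$. Given $N$, let $U$ be uniform on $\{0,\dots,N-1\}$. With independent random signs $\epsilon_j$, put $X_k=Y_k=\epsilon_{\lfloor(k+U)/N\rfloor}$, and let $\F_0=\sigma(N,U,Y_k:k\le0)$. The sequence is stationary, $\alpha_1(k)\le\p(N>k)\ll k^{1-p}$ for $k\ge1$, and $\sum_{i,j\le n}|\Cov(X_i,X_j)|\ll n$. At $x=z\sqrt n$, the remainders computed with $\alpha_1$ tend to $0$ as $n\to\infty$ (take the exponent $p+1$ in \eqref{FN}). But $S_n/\sqrt n$ converges in law to $\sqrt N\,W_1$, whose tail is at least of order $z^{2-2p}$. This is incompatible with \eqref{FN}, and with Theorem \ref{thRio} for $r>2p-2$.
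\end{remark}

\begin{remark}[Bounded variables]
Let $(X_k)$ be any stationary, adapted, centered sequence with $|X_0|\le1$, and let
\[
\vartheta(k)=\sup_{j\ge i\ge k}\ \|\E_0X_i\|_1\vee\|\E_0((X_iX_j)^{(0)})\|_1 .
\]
All the results of Sections \ref{secmain} and \ref{seckey} remain true with $H=\I_{[0,1)}$ and $\alpha_1(k)=\alpha_2(k)=\vartheta(k)/4$ for $k\ge1$. Indeed, the proofs use the dependence assumption only through Lemma \ref{lemcov}, whose three bounds are then immediate, and the splitting $(X',X'')$ of Section \ref{seckey} is $(X,0)$ or $(0,X)$. This covers the setting of \cite{DMR}, with two-point coefficients and every $p>2$.
\end{remark}

\subsection{Moment inequalities}

\begin{theorem}\label{thRos}
Let $p>2$, $\varepsilon>0$ and $Q\in\mathbb L^p$. There is $C$, depending only on $p$ and $\varepsilon$, such that
\[
\Big|\E(S_n^*)^p-V_n^{p/2}\,\E\|W\|_\infty^p\Big|\le\varepsilon V_n^{p/2}+Cn\int_0^1(\alpha_2^{-1}\wedge n)^{p-1}Q^p\,du .
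\]
The same holds with $|S_n|$ and $|W_1|$ in place of $S_n^*$ and $\|W\|_\infty$.
\end{theorem}

For $p>2$ this contains Theorem 3.1 of \cite{DM}, in which $V_n$ is replaced by its upper bound $Cn\int_0^1(\alpha_1^{-1}\wedge n)Q^2du$. For Rosenthal inequalities under other dependence conditions, see \cite{MP,DMNSS}.

\subsection{Moderate deviations}

\begin{theorem}\label{thMD}
Assume \eqref{WM} for some $p>2$, and $\sigma>0$. For large $n$, let $z_n>0$ be given by $z_n^2=(p-2)\log n-(6p+10)\log\log n$. Then, uniformly in $z\in[0,z_n]$,
\[
\frac{\p(S_n>z\sigma\sqrt n)}{\bar\Phi(z)}\to1\qquad\text{and}\qquad\frac{\p(\max_{k\le n}S_k>z\sigma\sqrt n)}{2\bar\Phi(z)}\to1 .
\]
\end{theorem}

The constant $p-2$ cannot be increased, by the independent example of Remark \ref{remsharp}. Under physical dependence conditions and for $p\ge4$, Jirak \cite[Theorem 2.9]{Ji} obtains the first limit with an optimal rate of convergence, on windows $z^2\le c\log n$ with $c<p-3$.

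\section{Application to intermittent maps}\label{secmaps}

Let $\theta$ be a generalized Pomeau--Manneville map of parameter $\gamma\in(0,1)$, as defined in \cite{DGM}. The standard example is
\[
\theta(x)=x(1+2^\gamma x^\gamma)\ \text{ on }[0,1/2),\qquad\theta(x)=2x-1\ \text{ on }[1/2,1].
\]
Let $\nu$ be its absolutely continuous invariant probability. By \cite{DGM} (see Proposition 1.17 there), there is a stationary Markov chain $(Y_k)$ with marginal $\nu$ and $\alpha_2(k)=O(k^{-(1-\gamma)/\gamma})$, such that $(\theta,\dots,\theta^n)$ has under $\nu$ the law of $(Y_n,\dots,Y_1)$.

\begin{corollary}\label{cormaps}
Let $f\in\cC(Q)$ with $Q(u)=O(u^{-b})$ and $b\ge0$. Assume that $p:=1/(\gamma+b(1-\gamma))>2$. Then the conclusions of Corollary \ref{corWM} and, if $\sigma>0$, of Theorem \ref{thMD} hold on $([0,1],\nu)$ for the Birkhoff sums $\sum_{i=1}^k(f\circ\theta^i-\nu(f))$.
\end{corollary}

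Functions of bounded variation correspond to $b=0$ and $p=1/\gamma$. The function $x^{-a}$ corresponds to $b=a/(1-\gamma)$ and $p=1/(\gamma+a)$.

\begin{proof}
We have $R(u)=O(u^{-b-\gamma/(1-\gamma)})$, which gives \eqref{WM}. Both conclusions are deduced in Section \ref{secproofs} from the coupling \eqref{coupWM} alone. The polygonal line of the Birkhoff sums has the law of $u\mapsto Z_n(1)-Z_n(1-u)$, and $u\mapsto W_1-W_{1-u}$ is a Brownian motion. So \eqref{coupWM} also holds for the Birkhoff sums, with another constant.
\end{proof}

\section{A Gaussian approximation for the partial sums}\label{seckey}

\begin{proposition}\label{key}
Let $p>2$, $n\ge1$, $y>0$, and assume $V_n<\infty$. There are a number $s\in[0,\sqrt{V_n}]$ and a coupling of $(X_1,\dots,X_n)$ with $W$ such that
\begin{align}
\p(\|Z_n-sW\|_\infty>y)&\le C_p(1+V_n/y^2)^{p+1}\rho_{n,p}(y),\label{key1}\\
\p(\|Z_n-\sqrt{V_n}\,W\|_\infty>y)&\le C_p(1+V_n/y^2)^{p+1}\tilde\rho_{n,p}(y),\label{key2}
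\end{align}
where $C_p$ depends only on $p$.
\end{proposition}

The bounds contain no Gaussian term. They are meant for $y$ not much smaller than $\sqrt{V_n}$. We have not optimized the factor $(1+V_n/y^2)^{p+1}$, and the proposition does not give optimal rates in the strong invariance principle; for such rates, see \cite{MR,DMR}.

\subsection{Covariance inequalities and truncation}

In this subsection the implied constants are numerical. The first lemma is a variant of Rio's covariance inequality.

\begin{lemma}\label{lemcov}
Let $\varphi\in\cC(Q_1)$ and $\psi\in\cC(Q_2)$, and let $H_1,H_2$ be the corresponding tail functions. Put $U_k=\varphi(Y_k)^{(0)}$ and $\ell_a(k)=\int_0^\infty(\alpha_2(k)\wedge H_1(z))^{1/a}dz$. For $i,j,k\ge0$:
\begin{enumerate}
\item[(a)] $\|\E_0U_k\|_a\ll\ell_a(k)$ for $a\ge1$;
\item[(b)] $\|\E_0((U_iU_{i+j})^{(0)})\|_{a/2}\ll\ell_a(i\vee j)^2$ for $a\ge2$, if $Q_1$ is bounded;
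\item[(c)] $|\Cov(\varphi(Y_0),\psi(Y_k))|\ll\int_0^{\alpha_1(k)}Q_1Q_2\,du$, if $Q_1,Q_2\in\mathbb L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J,J'$ be intervals, $\xi=\I_J(Y_i)^{(0)}$ and $\xi'=\I_{J'}(Y_{i+j})^{(0)}$. The indicator of an interval is a difference of two indicators of half-lines, and $\|\E_i(\xi\xi')\|_1\le\|\E_i\xi'\|_1$. Therefore
\begin{align*}
\|\E_0\xi\|_1&\le2\min\{\alpha_1(i),\mu(J)\},\\
|\E\,\xi\xi'|&\le2\min\{\alpha_1(j),\mu(J),\mu(J')\},\\
\|\E_0((\xi\xi')^{(0)})\|_1&\le4\min\{\alpha_2(i\vee j),\mu(J),\mu(J')\}.
\end{align*}
A $Q_1$-elementary function can be written $g=\int_0^\infty(\I_{g>z}-\I_{g<-z})dz$, and these level sets are intervals of measure at most $H_1(z)$. For elementary functions, (a) and (b) now follow from Minkowski's inequality and from $\|\eta\|_a\le2\|\eta\|_1^{1/a}$, valid when $|\eta|\le2$ and $a\ge1$. In (b) the two factors may come from different elementary functions. Item (c) follows from
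\[
\int_0^\infty\!\!\int_0^\infty\min\{\alpha,H_1(z),H_2(z')\}\,dz\,dz'=\int_0^\alpha Q_1Q_2\,du .
\]
The bounds extend to convex combinations by linearity in each factor. They extend to $\mathbb L^1$ limits by Fatou's lemma in (a), by boundedness in (b), and by uniform integrability of the squares in (c).
\end{proof}

\begin{lemma}\label{lemtrunc}
For $M\ge0$, one can write $f=f'+f''$ with $f'\in\cC(Q\wedge M)$ and $f''\in\cC((Q-M)_+)$.
\end{lemma}

\begin{proof}
For elementary $f$, take $f'=(f\wedge M)\vee(-M)$. Convex combinations are split term by term. If $f_j=f_j'+f_j''$ tends to $f$ in $\mathbb L^1$, then the bounded sequence $(f_j')$ has a weakly convergent subsequence. Both classes are closed and convex, hence weakly closed, and the result follows.
\end{proof}

Given $y>0$, let $v=L_n(y)\le1/2$ and $I=\int_0^vQ\,du$. If $v<1/2$, set $q=\alpha_2^{-1}(v)\wedge n\ge1$ and $M=Q(v)$. If $v=1/2$, set $q=1$ and $M=0$. Lemma \ref{lemtrunc} gives $X_k=X_k'+X_k''$, with $X_k'=f'(Y_k)^{(0)}$ and $X_k''=f''(Y_k)^{(0)}$. In both cases,
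\begin{equation}\label{par}
qM\le y,\qquad Mv\le I,\qquad|X_k'|\le2M,\qquad\|X_k''\|_1\le4I .
\end{equation}
If $q=n$, then
\begin{equation}\label{qn}
S_n^*\le2y+\sum_{k=1}^n|X_k''| .
\end{equation}
If $q<n$, then $\alpha_2(q)\le v$. By Lemma \ref{lemcov} with $a=1$ and $a=2$, for $i\ge q$ and $j\ge0$,
\begin{equation}\label{far}
\|\E_0X_i'\|_1\ll Mv\le I,\qquad\|\E_0((X_i'X_{i+j}')^{(0)})\|_1\ll M^2v\le yI/q .
\end{equation}

\subsection{Proof of Proposition \ref{key}}

Put $t=p+1$ and $V=V_n$. The implied constants depend only on $p$, and on $a$ where an exponent $a$ appears. By \eqref{scal}, it is enough to prove the bounds with $9y$ in place of $y$ on the left. By homogeneity we take $y=1$, and we write $\rho=\rho_{n,p}(1)$ and $\tilde\rho=\tilde\rho_{n,p}(1)$. Note that $nI\le\rho$.

We may assume $0<\rho\le1/2$: if $\rho=0$ then $X_0=0$, and if $\rho>1/2$ the bounds are trivial. For \eqref{key2} we may also assume $\tilde\rho\le1$, which forces $Q\in\mathbb L^2$.

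Suppose first that $q=n$. Then \eqref{key1} holds with $s=0$, by \eqref{qn}. If $v<1/2$ we have $nQ\le1$ and $R_n\le1$ on $[v,1]$, and if $v=1/2$ we have $R_n=0$ there. By Lemma \ref{lemcov}(c) and H\"older's inequality,
\[
V\ll n\int_0^1R_nQ\,du\le\tilde\rho+\Big(\int_v^1nQR_n^{p-1}du\Big)^{1/(p-1)}\ll\tilde\rho^{1/t}.
\]
Hence $\p(\sqrt V\|W\|_\infty>1)\ll V^t\ll\tilde\rho$, which gives \eqref{key2}. From now on, $q<n$.

\medskip\noindent{\bf Step 1. Martingale decomposition.}
Let $P_k=\E_k-\E_{k-1}$, and define
\begin{gather*}
d_k=\sum_{j=0}^{q-1}P_kX_{k+j}',\qquad g_k=\sum_{j=1}^{q-1}\E_kX_{k+j}',\qquad e_k=\E_{k-1}X_{k+q-1}',\\
\zeta_k=(X_k')^2+2\sum_{j=1}^{q-1}X_k'X_{k+j}',\qquad h_k=\sum_{i=1}^{q-1}\E_k\big(\zeta_{k+i}^{(0)}\big).
\end{gather*}
Then $|d_k|\le4$, $|g_k|\le2$, $|e_k|\le2$, and
\begin{equation}\label{gordin}
X_k'+g_k=d_k+g_{k-1}+e_k .
\end{equation}
Let $D_k=d_1+\dots+d_k$, which is a martingale. By \eqref{par} and \eqref{far},
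\begin{equation}\label{SD}
S_k-D_k=g_0-g_k+\sum_{i=1}^k(e_i+X_i''),\qquad\sum_{i=1}^n\E|e_i+X_i''|\ll\rho .
\end{equation}
We claim that, for every $a>p$,
\begin{equation}\label{mom}
n\E|d_0|^a+\E\max_{0\le k\le n}|g_k|^a+\E\max_{0\le k\le n}|h_k|^{a/2}\ll\rho .
\end{equation}

Let $\ell_a$ be the function of Lemma \ref{lemcov} for $Q_1=Q\wedge M$. Take $0\le k<q$ and $0<z<M$. If $u<\alpha_2(k)\wedge H(z)$, then $Q(u)>z$ and $1\wedge R_n(u)\ge(k+1)z$, because $(k+1)z\le qM\le1$. Hence
\[
n\,(\alpha_2(k)\wedge H(z))\,(k+1)^{p-1}z^p\le\rho .
\]
Integrating in $z$ gives $\ell_a(k)\ll(\rho/n)^{1/a}(k+1)^{(1-p)/a}M^{1-p/a}$. Below, $L$ runs over the integers $1,2,4,\dots$ that are less than $q$. Then
\begin{equation}\label{dyad}
\ell_a(0)+\sum_LL^{1-1/a}\ell_a(L)\ll(\rho/n)^{1/a}\Big(1+\sum_L(LM)^{1-p/a}\Big)\ll(\rho/n)^{1/a}.
\end{equation}

For $d_0$, we have $\|P_0X_0'\|_a\ll\ell_a(0)$. By stationarity and the inequalities of H\"older and Burkholder,
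\[
\sum_{j=L}^{2L-1}\|P_0X_j'\|_a\le L^{1-1/a}\Big(\E\sum_{j=L}^{2L-1}|P_{-j}X_0'|^a\Big)^{1/a}\ll L^{1-1/a}\|\E_{-L}X_0'\|_a\ll L^{1-1/a}\ell_a(L).
\]

For $g_k$, let $g_k^L$ collect the terms with $L\le j<2L$. If $mL\le k<(m+1)L$, then
\[
|g_k^L|\le\sum_{l=mL}^{(m+3)L}\ \sup_{k'\le l-L}|\E_{k'}X_l'| .
\]
By Doob's inequality, the right side has $\mathbb L^a$ norm $\ll L\ell_a(L)$. At most $2n/L$ values of $m$ occur, so $\|\max_k|g_k^L|\|_a\ll n^{1/a}L^{1-1/a}\ell_a(L)$.

For $h_k$, put $\pi_{l,j}=(X_l'X_{l+j}')^{(0)}$. Then $h_k$ is a sum of the terms $\E_k\pi_{k+i,j}$, $1\le i<q$, $0\le j<q$, with coefficients $1$ or $2$. Let $h_k^L$ collect those with $L\le i\vee j<2L$, and set $i_j=L\I_{j<L}$. If $mL\le k<(m+1)L$, then
\[
|h_k^L|\le2\sum_{l=mL}^{(m+3)L}\ \sum_{j=0}^{2L-1}\ \sup_{k'\le l-i_j}|\E_{k'}\pi_{l,j}| .
\]
By Doob's inequality and Lemma \ref{lemcov}(b), each supremum has $\mathbb L^{a/2}$ norm $\ll\ell_a(L)^2$. Hence $\|\max_k|h_k^L|\|_{a/2}\ll(n^{1/a}L^{1-1/a}\ell_a(L))^2$.

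Summing the three estimates over $L$ and using \eqref{dyad} proves \eqref{mom}.

\medskip\noindent{\bf Step 2. The conditional variances.}
Let
\[
w_k=\E_{k-1}d_k^2,\qquad A_k=w_1+\dots+w_k,\qquad\kappa^2=\E d_0^2,\qquad s_0^2=n\kappa^2 .
\]
Square \eqref{gordin} and condition on $\F_{k-1}$. Since $\E_{k-1}((X_k')^2+2X_k'g_k)=\E_{k-1}\zeta_k$, we get
\[
w_k=\E_{k-1}\zeta_k+\E_{k-1}g_k^2-(g_{k-1}+e_k)^2 .
\]
Moreover $\E_{k-1}\zeta_k^{(0)}=h_{k-1}-\E_{k-1}h_k+\E_{k-1}\zeta_{k+q-1}^{(0)}$. Setting $G_k=h_k-g_k^2$, we obtain $w_k=\E\zeta_0+\beta_k+r_k$, where
\[
\beta_k=G_{k-1}-\E_{k-1}G_k,\qquad r_k=\E_{k-1}\zeta_{k+q-1}^{(0)}-e_k(2g_{k-1}+e_k).
\]
We have $\E\beta_k=0$, and $\|r_k\|_1\ll I$ by \eqref{far}. Therefore
\begin{equation}\label{s0}
|s_0^2-n\E\zeta_0|\ll\rho,\qquad w_k-\kappa^2=\beta_k+r_k^{(0)},
\end{equation}
and $\mathcal R=\sum_{k=1}^n|r_k^{(0)}|$ satisfies $\E\mathcal R\ll\rho$. Let $m_k=G_k-\E_{k-1}G_k$ and $N_k=m_1+\dots+m_k$. Then
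\begin{equation}\label{AN}
A_k-k\kappa^2=G_0-G_k+N_k+\sum_{i=1}^kr_i^{(0)} .
\end{equation}

Let $\Gamma=\max_{0\le j\le n}\E_j(\max_{0\le k\le n}|G_k|)$. This variable dominates $|G_k|$ for $0\le k\le n$ and $|\E_{k-1}G_k|$ for $1\le k\le n$. By Doob's inequality and \eqref{mom} with $a=t$ and $a=2t$,
\[
\E\Gamma^{t/2}+\E\Gamma^t\ll\rho .
\]
Put $K=4s_0^2+18$, and let $\chi$ be the largest $k\le n$ with $\sum_{i\le k}|\beta_i|\le K$. It is a stopping time because $(\beta_k)$ is predictable. From $G_k=\E_{k-1}G_k+m_k$ and $\E_{k-1}G_k=G_{k-1}-\beta_k$, we get
\[
m_k^2\le G_k^2-G_{k-1}^2+2G_{k-1}\beta_k-2m_k\E_{k-1}G_k .
\]
So $[N]=\sum_{k\le\chi}m_k^2$ satisfies $[N]\le\Gamma^2+2K\Gamma+2|\sum_{k\le\chi}m_k\E_{k-1}G_k|$. By the inequalities of Burkholder and H\"older,
\[
\|[N]\|_{t/2}\ll\|\Gamma\|_t^2+K\|\Gamma\|_{t/2}+\|\Gamma\|_t\,\|[N]\|_{t/2}^{1/2}.
\]
All these variables are bounded, so $\|[N]\|_{t/2}\ll(1+s_0^2)\rho^{2/t}$. Hence $\|\max_{k\le\chi}|N_k|\|_t\ll(1+s_0)\rho^{1/t}$. The variable $\Xi=2\Gamma+\max_{k\le\chi}|N_k|+\mathcal R$ thus satisfies
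\begin{equation}\label{Xi}
\E\Xi\ll(1+s_0)\rho^{1/t},\qquad\p(\Xi\ge\delta)\ll\delta^{-t}(1+s_0)^t\rho\quad(0<\delta\le1).
\end{equation}
By \eqref{AN}, $|A_k-k\kappa^2|\le\Xi$ for $k\le\chi$. If $\chi<n$, then \eqref{s0} and $w_{\chi+1}\le16$ give
\[
K<\sum_{i\le\chi+1}|\beta_i|\le A_\chi+16+s_0^2+\mathcal R\le2s_0^2+16+2\Xi ,
\]
so that $\Xi>1+s_0^2$. In all cases,
\begin{equation}\label{conc}
(1+s_0^2)\wedge\max_{k\le n}|A_k-k\kappa^2|\le\Xi .
\end{equation}

\medskip\noindent{\bf Step 3. Embedding.}
Let $\xi_k=(X_k,d_k,w_{k+1})$, $0\le k\le n$. In the filtration of $(\xi_k)$, the $d_k$ are still martingale differences with conditional variances $w_k$. We apply the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}, carrying along the other coordinates. That is, at step $k$ we embed the conditional law of $d_k$ given $\xi_0,\dots,\xi_{k-1}$, and then draw the rest of $\xi_k$ from its conditional law, using independent uniform variables.

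This produces a copy of $(\xi_k)$, a Brownian motion $B$ for a filtration $(\mathcal B_u)$, and $(\mathcal B_u)$-stopping times $0=\tau_0\le\dots\le\tau_n$ with $D_k=B_{\tau_k}$. If $\mathcal G_k=\sigma(\xi_i,\tau_i:i\le k)$, then for $a\ge1$,
\[
\E(\tau_k-\tau_{k-1}|\mathcal G_{k-1})=w_k,\qquad\E((\tau_k-\tau_{k-1})^a|\mathcal G_{k-1})\ll\E(|d_k|^{2a}|\mathcal G_{k-1}).
\]
Let $\chi'$ be the largest $k\le n$ with $A_k\le s_0^2+1$. Apply the Rosenthal inequality for martingales \cite[Theorem 2.11]{HH} to $\tau_k-A_k$ stopped at $\chi'$. With H\"older's inequality and \eqref{mom}, it gives
\begin{align*}
\E\max_{k\le\chi'}|\tau_k-A_k|^t&\ll\E\Big(\sum_{k\le\chi'}\E(d_k^4|\mathcal G_{k-1})\Big)^{t/2}+n\E|d_0|^{2t}\\
&\le(1+s_0^2)^{t/2-1}\,n\E|d_0|^{t+2}+n\E|d_0|^{2t}\ll(1+s_0)^t\rho .
\end{align*}
Note that $\chi'=n$ when $\max_k|A_k-k\kappa^2|\le1$. By \eqref{Xi} and \eqref{conc}, the variable $\Delta=\max_{k\le n}|\tau_k-k\kappa^2|$ therefore satisfies
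\begin{equation}\label{Delta}
\p(\Delta\ge\delta)\ll\delta^{-t}(1+s_0)^t\rho\qquad(0<\delta\le1).
\end{equation}

A direct use of the modulus of continuity of $B$ would now cost a power of $\log(1/\rho)$. To avoid this, we restart $B$ each time the gap between the two clocks doubles. Let $J_k$ be the interval with endpoints $\tau_k$ and $k\kappa^2$, and let
\[
\Delta(u)=\max_{k\le n}\big|J_k\cap[0,u]\big|=\max_{k\le n}|\tau_k\wedge u-(k\kappa^2)\wedge u| .
\]
This process is continuous, nondecreasing and adapted. For $j\ge0$, let $\lambda_j=\inf\{u:\Delta(u)\ge2^{-j}\}$. These stopping times are nonincreasing in $j$, and $\{\lambda_j<\infty\}=\{\Delta\ge2^{-j}\}$. On $\{\lambda_{j+1}<\infty\}$, let
\[
\omega_j=\sup\{|B_{\lambda_{j+1}+u}-B_{\lambda_{j+1}+u'}|:\ u,u'\in[0,s_0^2+1],\ |u-u'|\le2^{-j}\},
\]
and let $\omega_j=0$ otherwise.

On $\{\Delta<1\}$ we have $\lambda_0=\infty$ and $J_k\subset[0,s_0^2+1]$. Also $J_k\cap[0,\lambda_j]$ has length at most $2^{-j}$, for every $j$. Cutting $J_k$ at the points $\lambda_j$, we get $|B_{\tau_k}-B_{k\kappa^2}|\le\sum_{j\ge0}\omega_j$ on this event. Let $c=1-2^{-1/4}$, so that $\sum_jc2^{-j/4}=1$. By the strong Markov property at $\lambda_{j+1}$, for some numerical $c'>0$,
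\[
\p(\omega_j>c2^{-j/4})\ll\p(\Delta\ge2^{-j-1})\,(1+s_0^2)\,2^j\exp(-c'2^{j/2}).
\]
Summing over $j$ and using \eqref{Delta},
\begin{equation}\label{osc}
\p\Big(\max_{k\le n}|D_k-B_{k\kappa^2}|>1\Big)\ll(1+s_0)^{t+2}\rho .
\end{equation}

Define $W_u=B_{s_0^2u}/s_0$, or $W=B$ if $s_0=0$. The probability that $s_0W$ oscillates by more than $1$ on one of the intervals $[(k-1)/n,k/n]$ is $\ll n\kappa^t\le n\E|d_0|^t\ll\rho$. By \eqref{SD}, $\p(\max_k|S_k-D_k|>5)\ll\rho$. With \eqref{osc}, this gives
\begin{equation}\label{pre}
\p(\|Z_n-s_0W\|_\infty>8)\ll(1+s_0)^{t+2}\rho .
\end{equation}

\medskip\noindent{\bf Step 4. Proof of \eqref{key1}.}
We return to the original space and show that
\begin{equation}\label{V1}
(s_0-\sqrt V)_+\ll(1+\sqrt V)\rho^{1/(2t)} .
\end{equation}
We may assume $s_0>\rho^{1/(2t)}$. Let $\eta$ be the first $k$ with $|D_k|>s_0\rho^{-1/2}$, and $\eta=n$ if there is no such $k\le n$. Then
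\[
\p(\eta<n)\le\rho,\qquad\|D_\eta\|_2\le s_0,\qquad|D_\eta|\le s_0\rho^{-1/2}+4 .
\]
By \eqref{conc}, $(s_0^2-A_n)_+\le\Xi$. Therefore
\[
\E(D_nD_\eta)=\E A_\eta\ge\E(A_n\I_{\eta=n})\ge s_0^2(1-\rho)-\E\Xi .
\]
By \eqref{SD} and \eqref{mom},
\[
|\E((S_n-D_n)D_\eta)|\ll s_0\|g_0\|_2+(s_0\rho^{-1/2}+4)\rho\ll(1+s_0)\rho^{1/t}.
\]
Hence $s_0\sqrt V\ge\E(S_nD_\eta)\ge s_0^2(1-\rho)-C(1+s_0)\rho^{1/t}$. Dividing by $s_0(1-\rho)$ gives \eqref{V1}.

Take $s=s_0\wedge\sqrt V$. By \eqref{V1} and Markov's inequality of order $2t$,
\[
\p((s_0-s)\|W\|_\infty>1)\ll(1+V)^t\rho .
\]
Also $(1+s_0)^{t+2}\ll(1+V)^t$. So \eqref{key1} follows from \eqref{pre}.

\medskip\noindent{\bf Step 5. Proof of \eqref{key2}.}
Let $c_k=\E X_0X_k$ and $c_k'=\E X_0'X_k'$. Then
\[
|V-n\E\zeta_0|\le2n\sum_{0\le k<n}|c_k-c_k'|+2n\sum_{q\le k<n}|c_k'|+2\sum_{1\le k<q}k|c_k'| .
\]
By Lemma \ref{lemcov}(c), $|c_k-c_k'|\ll\int_0^{\alpha_2(k)}Q(Q-M)_+du\le\int_0^{\alpha_2(k)\wedge v}Q^2du$. The last bound also holds for $|c_k'|$ when $k\ge q$. So the first two terms are $\ll n\int_0^vR_nQ\,du\le\tilde\rho$.

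The third term is $\ll\int_0^1\phi^2du$, where $\phi=(\alpha_2^{-1}\wedge q)(Q\wedge M)$. Since $\phi\le\min\{1,R_n,nQ\}$, we have $\int_0^1\phi^pdu\le\rho$, and thus $\int_0^1\phi^2du\le\rho^{2/p}$.

With \eqref{s0}, we get $|V-s_0^2|\ll\tilde\rho^{1/t}$. Hence $\p(|\sqrt V-s_0|\,\|W\|_\infty>1)\ll\tilde\rho$, and \eqref{key2} follows from \eqref{pre}. \qed

\section{Proofs of the results of Section \ref{secmain}}\label{secproofs}

\subsection{Proof of Theorem \ref{thRio}}

All constants are numerical. Use the truncation of Section \ref{seckey} with $y=x/r\le x$, and write $\Sigma=\Sigma_n(y)$. If $q=n$, the result follows from \eqref{qn} and Markov's inequality. So let $q<n$ and $m=\lfloor n/q\rfloor$. For $1\le i\le m$, define
\[
U_i=\sum_{k=(i-1)q+1}^{iq}X_k',\qquad\bar U_i=\E_{(i-2)q}U_i,\qquad b_i=\E_{(i-2)q}U_i^2 .
\]
By \eqref{par} and \eqref{far}, $|U_i|\le2y$, $\|\bar U_i\|_1\ll qI$ and $\|b_i-\E b_i\|_1\ll qyI$.

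We bound $\E b_i=\E U_1^2$ in two ways. First, by Lemma \ref{lemcov}(c),
\[
\E U_1^2\ll q\int_0^1(\alpha_1^{-1}\wedge q)(Q\wedge M)^2du\le\frac{s_n^2(y)}m+qyI .
\]
Second, $U_1^2\le S_q^2+2|U_1||S_q-U_1|$, so that
\[
\E U_1^2\le\frac1m\sum_{i,j=1}^n|\Cov(X_i,X_j)|+16qyI .
\]
Hence there is a constant $c_0$ such that $\E(b_i-c_0\Sigma/m)_+\ll qyI$.

The event $E_i=\{b_i\le2c_0\Sigma/m\}$ belongs to $\F_{(i-2)q}$, and
\begin{equation}\label{bad}
\E(b_i\I_{E_i^c})\le2\,\E(b_i-c_0\Sigma/m)_+\ll qyI .
\end{equation}
Along the indices $i$ of a given parity, both $(U_i-\bar U_i)\I_{E_i}$ and $(U_i-\bar U_i)\I_{E_i^c}$ are martingale differences for $(\F_{iq})$. We call the two resulting martingales regular and exceptional.

A regular martingale has increments bounded by $4x/r$, and the sum of its conditional variances is at most $2c_0\Sigma$. By Freedman's inequality \cite{Fr}, if the increments are bounded by $a$ and this sum by $w$, then the maximum of the absolute value exceeds $\lambda$ with probability at most $2(1+a\lambda/w)^{-\lambda/(2a)}$. For $\lambda=(4\vee c_0)x$, this is at most $2(1+x^2/(r\Sigma))^{-r/2}$.

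By Kolmogorov's inequality and \eqref{bad}, the maximum of the absolute value of an exceptional martingale exceeds $x$ with probability $\ll mqyI/x^2\le nI/x$.

Finally, $S_n^*$ is at most the sum of these four maxima, plus $2x$ for an incomplete block, plus $\sum_{i\le m}|\bar U_i|+\sum_{k\le n}|X_k''|$. The last quantity has expectation $\ll nI$, and Markov's inequality ends the proof. \qed

\subsection{Proof of Theorem \ref{thFN}}

If $x^2\le V_n$, the first term of \eqref{FN} exceeds $1$. Otherwise, apply \eqref{key1} with $y=\varepsilon x$. Since $s\le\sqrt{V_n}$,
\[
\p(S_n^*\ge x)\le\p\big(\sqrt{V_n}\,\|W\|_\infty\ge(1-\varepsilon)x\big)+C_p(2\varepsilon^{-2})^{p+1}\rho_{n,p}(\varepsilon x).
\]
Conclude with \eqref{scal} and $\p(\|W\|_\infty\ge z)\le4\bar\Phi(z)\le2e^{-z^2/2}$. \qed

\subsection{Proof of Theorem \ref{thRos}}

Let $\Psi(g)$ be $\|g\|_\infty$ or $|g(1)|$, and let $\delta\in(0,1/2)$. For $x>\delta\sqrt{V_n}$, apply \eqref{key2} with exponent $p+1$ and $y=\delta x$. This gives
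\begin{align*}
\p(\Psi(Z_n)>x)&\le\p\big(\sqrt{V_n}\,\Psi(W)>(1-\delta)x\big)+C_{p,\delta}\,\tilde\rho_{n,p+1}(x),\\
\p(\Psi(Z_n)>x)&\ge\p\big(\sqrt{V_n}\,\Psi(W)>(1+\delta)x\big)-C_{p,\delta}\,\tilde\rho_{n,p+1}(x).
\end{align*}
Integrate against $px^{p-1}dx$. The range $x\le\delta\sqrt{V_n}$ contributes at most $\delta^pV_n^{p/2}$. By Fubini's theorem,
\[
\int_0^\infty x^{p-1}\tilde\rho_{n,p+1}(x)\,dx=\frac{p-1}{p-2}\,n\int_0^1R_n^{p-1}Q\,du .
\]
It remains to take $\delta$ small in terms of $p$ and $\varepsilon$. \qed

\subsection{Proofs of Corollary \ref{corWM} and Theorem \ref{thMD}}

Here the constants may depend on the sequence, on $Q$ and on $p$, but not on $n$, $x$ or $y$. We may assume $H(z_0)>0$ for some $z_0>0$, since otherwise $X_0=0$. Let $\psi(z)=z\wedge z^p$. By \eqref{WM},
\begin{equation}\label{rhoWM}
\tilde\rho_{n,p+1}(x)\le\frac nx\int_0^1Q\,\psi(R/x)\,du\ll\frac n{x^p}\int_0^\infty\psi'(z)z^{1-p}dz\ll\frac n{x^p}.
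\end{equation}

If $u<\alpha_2(k)\wedge H(z)$, then $Q(u)>z$ and $R(u)>(k+1)z$. So \eqref{WM} gives $\alpha_2(k)\wedge H(z)\ll(k+1)^{1-p}z^{-p}$. Taking $z=z_0$ shows that $\alpha_2(k)\ll(k+1)^{1-p}$. Therefore
\[
|\Cov(X_0,X_k)|\ll\int_0^{\alpha_2(k)}Q^2du=2\int_0^\infty z\,(\alpha_2(k)\wedge H(z))\,dz\ll(k+1)^{1-p}.
\]
Thus $\sigma^2$ converges absolutely. Since $k\wedge n\le n^{2/p}k^{1-2/p}$ and $p+2/p>3$,
\[
|V_n-n\sigma^2|\ll\sum_{k\ge1}(k\wedge n)k^{1-p}\ll n^{2/p}.
\]
In particular $\p(|\sqrt{V_n}-\sigma\sqrt n|\,\|W\|_\infty>y/2)\ll ny^{-p}$, and $V_n/y^2\ll1+n\sigma^2/y^2$ whenever $n\le y^p$. Combine this with \eqref{rhoWM} and with \eqref{key2} for the exponent $p+1$. For all $n$ and $y$, we obtain a coupling such that
\begin{equation}\label{coupWM}
\p(\|Z_n-\sigma\sqrt n\,W\|_\infty>y)\ll\Big(1+\frac{n\sigma^2}{y^2}\Big)^{p+2}\frac n{y^p};
\end{equation}
the case $n>y^p$ is trivial.

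Corollary \ref{corWM} is trivial for $x^2\le n\sigma^2$. Otherwise it follows from \eqref{coupWM} with $y=\varepsilon x$, as in the proof of Theorem \ref{thFN}.

For Theorem \ref{thMD}, take $y=\sigma\sqrt n/\log n$. The right side of \eqref{coupWM} is then $O(n^{1-p/2}(\log n)^{3p+4})$, whereas
\[
\bar\Phi(z_n)\gg n^{1-p/2}(\log n)^{3p+9/2}.
\]
Moreover $\bar\Phi(z\pm1/\log n)/\bar\Phi(z)\to1$ uniformly on $[0,z_n]$. This gives the first limit. The second follows in the same way from $\p(\max_uW_u>z)=1\wedge2\bar\Phi(z)$. \qed

\end{document}
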